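# Coherent state superpositions of size quadratic in the photon count, generated by time-separated photon subtraction with squeezed ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a superposition of coherent states $|\pm\alpha\rangle$ can be heralded by counting $n$ photons of Gaussian light. At fixed fidelity $1/2<F<1$, the largest size is asymptotically $\alpha^2=n^2/[2(\mathrm{erf}^{-1}F)^2]$. We then show that quadratic growth requires neither rare events nor feed-forward. A squeezed vacuum is tapped weakly in separate time windows, with squeezed ancillas entering the open port of the tap. With probability and fidelity arbitrarily close to one, the click record heralds an unsqueezed superposition whose amplitude is at least proportional to $n$. The derivations are analytical and concern the large-$n$ regime.

## I. Introduction

Counting photons tapped from squeezed light is a standard way [1] to approximate the cat states

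$$|C_\pm(\alpha)\rangle=\frac{|\alpha\rangle\pm|-\alpha\rangle}{\sqrt{2(1\pm e^{-2\alpha^2})}},\qquad \alpha>0. \tag{1}$$

We call $\alpha^2$ the size. The number $n$ of counted photons is the non-Gaussian cost of the preparation, so it matters how fast the size can grow with $n$.

Takeoka, Takahashi and Sasaki [2] considered two subtraction events in a continuous wave squeezed vacuum. They found that separating the events in time raises the size from about 1 to 2.6, at fidelity 0.946, because a second temporal mode acts as an ancilla. The enhancement was observed in Ref. [3], and a related proposal appears in Ref. [4].

Later work has taken two directions. The first optimizes postselected schemes. Generalized photon subtraction gives $\alpha^2=n$ [5], and tuning its Gaussian parameters gives more [6,7]. For the optimized two-mode scheme at fidelity 0.99, Korolev *et al.* report the numerical fit $\alpha\approx0.40+0.78\,n^{0.73}$ [7]. Every such scheme is limited by the stellar fidelity [8,9], which has been evaluated numerically for cat states [7,10,11]. To our knowledge its large-$n$ behavior has not been determined.

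The second direction removes the postselection. Winnel *et al.* do so starting from large number states [12]. Yung *et al.* [13] need only Gaussian inputs. They repeat the quantum nondemolition coupling of Ref. [14] with vacuum ancillas, and obtain a random but heralded size $\alpha^2=n$ with near-unit probability. Theirs is the scheme closest to the one studied here.

In this paper we establish two results. First, the largest size that any scheme built from Gaussian elements and $n$ counted photons can reach at fidelity $F\in(1/2,1)$ is

$$\alpha_{\max}^2=\frac{n^2}{2(\mathrm{erf}^{-1}F)^2}\,[1+o(1)],\qquad n\to\infty. \tag{2}$$

Second, time-separated subtraction with squeezed ancillas reaches this quadratic scaling almost deterministically. For every $\theta\in(0,1)$ there is a constant $C_\theta$ such that, for every sufficiently large target $\alpha_0$, a fixed sequence of weak taps gives

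$$F\ge1-\theta,\qquad \alpha\ge\alpha_0,\qquad n\le C_\theta\,\alpha_0 \tag{3}$$

with probability at least $1-\theta$. The scheme of Ref. [13] needs $n\ge\alpha_0^2$ for the same task.

Section II derives Eq. (2) in a single-mode setting. Section III constructs the time-separated scheme and derives Eq. (3). Section IV discusses the interference behind the gain and the limitations of the result, and Sec. V concludes. Two technical derivations are given in the appendices.

## II. Largest superposition compatible with $n$ counted photons

We use $\hat x=(\hat a+\hat a^\dagger)/\sqrt2$ and $[\hat x,\hat p]=i$. The wave function of $|\alpha\rangle$ is $\gamma(x-x_0)$, where $\gamma(x)=\pi^{-1/4}e^{-x^2/2}$ and $x_0=\sqrt2\alpha$.

Consider any scheme made of Gaussian states, operations and measurements, together with number-resolving counters that register $n$ photons in total. Its conditional output is a mixture of states $\hat G^\dagger\sum_{k\le n}c_k|k\rangle$, with $\hat G$ a Gaussian unitary [8,9]. This is because each count differentiates a Gaussian Bargmann function once, while Gaussian steps do not raise the degree of the polynomial prefactor. The fidelity is therefore at most the stellar fidelity

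$$f_n(\alpha)=\sup_{\hat G}\big\|\hat\Pi_n\hat G|C_\pm(\alpha)\rangle\big\|^2,\qquad \hat\Pi_n=\sum_{k\le n}|k\rangle\langle k|. \tag{4}$$

Nauth *et al.* interpret this optimization as fitting an ellipse to the state in phase space, and observe that the optimum changes character at a threshold amplitude [11]. We make that picture quantitative by showing that, for either parity,

$$f_n(\alpha)\to\max\Big\{\tfrac12,\ \mathrm{erf}\big(z/\sqrt2\big)\Big\}\quad\text{as } n\to\infty,\ \ n/\alpha\to z\in(0,\infty). \tag{5}$$

Let $(X,P)$ be the outcome of a heterodyne measurement. The distribution of $(X^2+P^2)/2$ depends only on the photon statistics. For $|k\rangle$ it is the gamma distribution with mean and variance $k+1$, which is stochastically increasing in $k$. Let $Q_\delta$ be the probability of the disc $X^2+P^2\le\rho^2\equiv2n(1+\delta)$. For fixed $0<\delta<1/2$, Chebyshev's inequality gives

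$$Q_{-\delta}-o(1)\le\langle\hat\Pi_n\rangle\le Q_\delta+o(1), \tag{6}$$

uniformly in the state.

Up to a rotation, which commutes with $\hat\Pi_n$, every $\hat G$ acts as

$$\hat x\to(\hat x-x_c)/\lambda,\qquad \hat p\to\lambda(\hat p-\mu\hat x-p_c),\qquad\lambda>0.$$

In the state $\hat G|\pm\alpha\rangle$, the variable $X$ is Gaussian with mean $(\pm x_0-x_c)/\lambda$ and variance $(1+\lambda^{-2})/2$. Given $X$, the variable $P$ is Gaussian with variance at least $\lambda^2/2$. Writing $y_+=\max(y,0)$, the disc probabilities of these two states obey

$$q_\pm\le \mathrm E\,\mathrm{erf}\Big(\sqrt{(\rho^2-X^2)_+}\big/\lambda\Big). \tag{7}$$

We bound the interference term of the cat by the Cauchy–Schwarz inequality, applied either on the disc or in $P$ at fixed $X$. This gives

$$\Big|Q_\delta-\frac{q_++q_-}{2}\Big|\le\min\Big\{\sqrt{q_+q_-},\ e^{-x_0^2/(1+\lambda^2)}\Big\}+o(1). \tag{8}$$

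Now take any sequence of unitaries $\hat G$. Pass to a subsequence on which $\rho/\lambda\to h$ and $(\pm x_0-x_c)/(\lambda\rho)\to u_\pm$, allowing infinite limits.

If $h=0$, then both $q_\pm\to0$, and so $Q_\delta\to0$.

If $h=\infty$, the disc requires $|\lambda X|\le\lambda\rho=o(n)$. The variable $\lambda X$ has standard deviation $o(n)$, and its two means differ by $2x_0$, which is of order $n$. Hence $\min q_\pm\to0$ and $\limsup Q_\delta\le1/2$.

If $0<h<\infty$, the right side of Eq. (8) vanishes and $X/\rho\to u_\pm$ in probability. When either $|u_\pm|\ge1$, the bound is again $1/2$. Otherwise put $u=(|u_+|+|u_-|)/2$. Since $u_+-u_-=\sqrt2h/[(1+\delta)z]$, we have $h\le\sqrt2(1+\delta)zu$. The function $\mathrm{erf}(h\sqrt{1-u^2})$ is concave in $u$, and $u\sqrt{1-u^2}\le1/2$. Therefore

$$\limsup Q_\delta\le\mathrm{erf}\big(h\sqrt{1-u^2}\big)\le\mathrm{erf}\big[(1+\delta)z/\sqrt2\big].$$

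Letting $\delta\to0$ proves the upper bound in Eq. (5).

For the lower bound, a displacement that moves one component to the origin gives $1/2$. Next take a pure squeezer with $\lambda=x_0/\sqrt n$. In each component $X^2/n\to1$, and $P$ is independent of $X$ with mean zero and variance $(1+\lambda^2)/2$. Thus $Q_{-\delta}\to\mathrm{erf}(z\sqrt{1-2\delta}/\sqrt2)$, and Eq. (5) follows.

This last value can be reached by photon subtraction. For a nontrivial squeezer $\hat G$, the vectors $\hat a^k\hat G^\dagger|0\rangle$ with $k\le n$ span the same space as the vectors $\hat G^\dagger|k\rangle$. The required state is therefore $\prod_j(\hat a-\beta_j)\hat G^\dagger|0\rangle$ with at most $n$ factors, which displaced subtractions prepare in the weak-tap limit [15].

Since $f_n$ is nondecreasing in $n$, Eq. (5) also excludes fidelities above $1/2$ when $n/\alpha\to0$. Equation (2) follows. It gives $\alpha_{\max}^2\simeq0.37n^2$ at $F=0.9$ and $0.15n^2$ at $F=0.99$.

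The weak-tap synthesis has vanishing success probability. The next section keeps the quadratic law while accepting almost every outcome.

## III. Time-separated photon subtraction with squeezed ancillas

The signal is a single-mode squeezed vacuum, stretched along $x$ and held in a storage loop. In each of $J$ separate time windows, a weak beam splitter couples it to one real temporal mode of an ancilla beam. The whole outgoing ancilla beam goes to a time-resolving photon counter. All settings are fixed in advance. As in Ref. [2], the elements are taken to be lossless.

Let $\omega$ be the record of all click times and $n$ the number of clicks. Fix an integer $M\ge100$ and let $w$ be sufficiently large, depending on $M$. We construct the settings and an amplitude $\alpha(\omega)$ such that

$$1-\bar F\le\frac{600}{M},\qquad \langle n\rangle\le5M^{7/2}w,\qquad \mathrm{Prob}\Big[\alpha<\frac wM\Big]\le\frac{100}{M}. \tag{9}$$

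Here $\bar F$ is the fidelity with the cat of amplitude $\alpha(\omega)$ and parity $(-1)^n$, averaged over all records with none discarded.

### A. Conditional wave function

Let $\hat X$ and $\hat P$ be the quadratures of the coupled ancilla mode, and let $\hat N$ be the total photon number of that ancilla. Each window uses an independent pure, zero-mean Gaussian state $|\chi\rangle$ with a real wave function and

$$\langle\hat X^2\rangle\le\tfrac12,\qquad\langle\hat P^2\rangle=V,\qquad\langle\hat N\rangle\le3V. \tag{10}$$

A single-mode squeezed vacuum meets these conditions for any $V\ge1/2$. So does the multimode output of an optical parametric oscillator (OPO) pumped during the window (Appendix A).

We first describe each tap by $e^{-ig\hat x\hat P}$, and take the initial signal wave function to be $\sqrt{W(x)}$, where $W$ is the centered normal density of variance $w^2$. Appendix A bounds the difference from actual beam splitters. The unnormalized output is

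$$\Psi_\omega(x)=\sqrt{W(x)}\prod_{j=1}^Je^{(j)}_{\omega_j}(x),\qquad e^{(j)}_{\omega_j}(x)=\langle\omega_j|e^{-ig_jx\hat P_j}|\chi_j\rangle, \tag{11}$$

where $\omega_j$ lists the click times in window $j$. A sum over records means a sum over click numbers and an integral over ordered click times.

Consider one window and drop the index $j$. By Wick's theorem, $e_\omega(x)$ is a real polynomial times a Gaussian, with the parity of its click number. Hence $\Psi_\omega(-x)=(-1)^n\Psi_\omega(x)$. Regard $e(x)$ as a real vector with components $e_\omega(x)$. Completeness of the counting basis gives

$$\langle e(x),e(x')\rangle=e^{-(x-x')^2/8\ell^2},\qquad \ell^{-2}=4g^2V. \tag{12}$$

We call $\ell$ the resolution of the window, and write a dot for $2\ell\,\partial/\partial x$. Equation (12) implies $\|e\|=\|\dot e\|=1$, $\langle e,\dot e\rangle=0$ and $\|\ddot e\|=\sqrt3$. For $b=(x-c)/2\ell$ it follows that

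$$\begin{gathered}\|e(x)-e(c)\|\le|b|,\qquad\|\dot e(x)-\dot e(c)\|\le\sqrt3|b|,\\ \|e(x)-e(c)-b\,\dot e(c)\|\le\tfrac{\sqrt3}2b^2.\end{gathered} \tag{13}$$

The same relations fix the mean of $\hat p^2$ in the output:

$$\sum_\omega\int|\Psi_\omega'|^2dx=\frac I4,\qquad I=w^{-2}+\sum_j\ell_j^{-2}. \tag{14}$$

We may read $|\Psi_\omega(x)|^2$ as a classical joint distribution. In it, $x$ has density $W$, and given $x$ the windows are independent with statistics that depend only on $|x|$. The symbols E and Prob refer to this distribution. The signal itself is never measured.

We will arrange $I\approx2$, and construct from the record an estimate of $|x|$ with squared error close to $1/2$. Each half of $\Psi_\omega$ then nearly saturates the uncertainty relation, which forces it to be close to a coherent state.

### B. Information in a group of identical windows

For $B\ge4$, write $[y]_B=\max\{-B,\min\{y,B\}\}$ and define

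$$\tau(x)=\sum_\omega|\dot e_\omega(x)|\,\big(|\dot e_\omega(x)|-B|e_\omega(x)|\big)_+ . \tag{15}$$

This even function lies in $[0,1]$. It measures the part of the sensitivity carried by records whose amplitude is close to a node. For $\ell\le w$ it satisfies

$$\mathrm E\,\tau(x)\le6/B,\qquad|\tau(x)-\tau(c)|\le2B|b|. \tag{16}$$

The first inequality is derived in Appendix B. For the second, note that $\tau$ is an inner product of two vectors of norm at most one. By Eq. (13), these vectors change by at most $\sqrt3|b|$ and $(\sqrt3+B)|b|$.

Suppose that earlier windows have supplied an estimate $c$ of $|x|$, and that $K$ further identical windows follow. We refine $c$ by a clipped version of the classical one-step estimator [16]. Put

$$\phi_\omega=[\dot e_\omega(c)/e_\omega(c)]_B,\qquad\bar\phi=\sum_\omega\phi_\omega e_\omega(c)^2,\qquad\kappa=1-\tau(c),$$

with $\phi_\omega=0$ where $e_\omega(c)=0$. Componentwise comparison shows that $\langle\phi e(c),\dot e(c)\rangle=\kappa$ and $\|\phi e(c)\|^2\le\kappa$. The new estimate is

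$$c'=c+\frac{\ell}{\kappa K}\sum_{j=1}^K(\phi_{\omega_j}-\bar\phi), \tag{17}$$

or $c'=c$ if $\kappa=0$. This is data processing only and does not affect the optical settings.

From now on $b=(|x|-c)/2\ell$. With $\Delta=e(|x|)-e(c)$, the mean of $\phi-\bar\phi$ given $x$ and $c$ is

$$2\langle\phi e(c),\Delta\rangle+\langle\Delta,\phi\Delta\rangle.$$

By Eq. (13), this differs from $2\kappa b$ by at most $(\sqrt3+B)b^2\le2Bb^2$. The second moment of $\phi$ is $\|\phi e(|x|)\|^2\le(\sqrt\kappa+B|b|)^2$. Therefore, given $x$ and the earlier records,

$$\big|\mathrm E\,c'-|x|\big|\le\frac{2B\ell b^2}{\kappa},\qquad \mathrm{Var}\,c'\le\frac{\ell^2}{K\kappa}\Big(1+\frac{B|b|}{\sqrt\kappa}\Big)^2. \tag{18}$$

### C. Sequence of windows

We proceed from coarse to fine accuracy and repeat the inexpensive coarse windows more often. This allocation is borrowed from nonadaptive Heisenberg-limited phase estimation [17]. Let $L=\lceil\log_4w\rceil$ and $U_k=2^kM$.

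The first window has a vacuum ancilla and $g^2=1/w$. It is followed by groups $k=L,\dots,1,0$ with these parameters:

| Group | Clipping level $B_k$ | Resolution $\ell_k$ | Windows $K_k$ |
|---|---|---|---|
| $k=L,\dots,1$ | $Mk^2$ | $8B_kU_k$ | $64B_k^3$ |
| $k=0$ | $M$ | $M^{7/2}$ | $2M^7$ |

All $\ell_k\le w$ when $w$ is large, and $J=O(\log^7w)$ at fixed $M$. Each window in group $k$ uses

$$V=\frac{w}{2\ell_k},\qquad g^2=\frac1{2\ell_kw}. \tag{19}$$

Its mean count is at most $3V+g^2w^2/2\le2w/\ell_k$. Using $\sum_{k\ge1}k^42^{-k}=150$ and $\sum_{k\ge1}k^24^{-k}=20/27$, we obtain

$$\sum_j\big(3V_j+\tfrac12g_j^2w^2\big)\le(1+2400M+4M^{7/2})w\le4.1M^{7/2}w, \tag{20}$$

$$I\le w^{-2}+\frac2w+\frac{20}{27M}+2\le2+\frac1M. \tag{21}$$

The count $m$ in the first window is Poissonian with mean $\bar m=x^2/2w$. Set $c_{L+1}=\sqrt{2wm}$. Since $(\sqrt m-\sqrt{\bar m})^2\le(m-\bar m)^2/\bar m$, the mean squared error of this estimate is at most $2w$. Its error thus exceeds $U_{L+1}$ with probability at most $1/2M^2$.

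Group $k$ turns $c_{k+1}$ into $c_k$ by Eq. (17). Let $k\ge1$, and suppose that the error of $c_{k+1}$ is at most $U_{k+1}=2U_k$. Then $B_k|b|\le1/8$.

By Eq. (16), the event $\tau(x)>1/4$ has probability at most $24/B_k$, and outside it $\kappa\ge1/2$. In that case Eq. (18) bounds the bias by $U_k/2$ and the variance by $3U_k^2/B_k$. By Chebyshev's inequality, the error of $c_k$ then exceeds $U_k$ with probability at most $12/B_k$. Summing over the first step at which a failure occurs gives

$$\mathrm{Prob}\big[\,||x|-c_1|>2M\big]\le\frac1{2M^2}+\sum_{k\ge1}\frac{36}{Mk^2}\le\frac{60}M. \tag{22}$$

The last group produces $c_0$, and the heralded amplitude is $\alpha(\omega)=|c_0|/\sqrt2$. At $\alpha=0$, Eq. (1) is understood as a limit.

### D. Fidelity and amplitude of the output

In this subsection $\tau$, $\kappa$ and $b$ refer to group 0. We introduce a cutoff $\eta$ that depends on $|x|$ and $c_1$. If $c_1\le3M$ or $\kappa<1/2$, put $\eta=0$. Otherwise put $\eta=1$ for $||x|-c_1|\le2M$ and $\eta=0$ for $||x|-c_1|\ge3M$, with linear interpolation between.

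Whenever $||x|-c_1|\le3M$, we have $B_0|b|\le\frac32M^{-3/2}$. Hence $\eta<1$ requires the event in Eq. (22), or $\tau(x)>1/4$, or $|x|\le5M$. This gives

$$\mathrm{Prob}[\eta<1]\le\frac{60}M+\frac{24}M+\frac{4M}w\le\frac{85}M. \tag{23}$$

Where $\eta>0$, Eq. (18) bounds the squared bias of $c_0$ by $81/M$. Also $1/2\kappa\le\frac12+\tau(c_1)\le1$ there, so the variance is at most

$$\tfrac12+\tau(x)+8M^{-3/2}\le\tfrac12+\tau(x)+1/M.$$

Averaging with Eq. (16), we find

$$\mathrm E\big[\eta^2(|x|-c_0)^2\big]\le\frac12+\frac{88}M. \tag{24}$$

Since $|\partial_x\eta|\le1/M$, Eqs. (14) and (21) give

$$\sum_\omega\|(\eta\Psi_\omega)'\|^2\le\Big(\frac{\sqrt I}2+\frac1M\Big)^2\le\frac12+\frac2M. \tag{25}$$

Let $\Phi_\omega$ be the part of $\eta\Psi_\omega$ on $x>0$. It vanishes near the origin, so this restriction creates no discontinuity. Write

$$\Phi_\omega(x)=A_\omega\gamma(x-c_0)+r_\omega(x),$$

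with $r_\omega$ orthogonal to $\gamma(x-c_0)$. The operator $[(\hat x-c_0)^2+\hat p^2-1]/2$ annihilates $\gamma(x-c_0)$ and is at least one on its orthogonal complement. Thus

$$2\|r_\omega\|^2\le\|(x-c_0)\Phi_\omega\|^2+\|\Phi_\omega'\|^2-\|\Phi_\omega\|^2. \tag{26}$$

Each term on the right is half the corresponding term for $\eta\Psi_\omega$, with $x-c_0$ replaced by $|x|-c_0$. Equations (23)–(25) therefore give

$$4\sum_\omega\|r_\omega\|^2\le\frac{88+2+85}{M}=\frac{175}{M}.$$

By parity, $\eta\Psi_\omega(x)=\Phi_\omega(x)+(-1)^n\Phi_\omega(-x)$. The two Gaussian terms in this expression form a multiple of the heralded cat. So $\Psi_\omega$ lies within $\|(1-\eta)\Psi_\omega\|+2\|r_\omega\|$ of the line spanned by that cat. Its squared distance to the line is the weight of the record times the infidelity. Consequently

$$1-\bar F\le2\,\mathrm{Prob}[\eta<1]+8\sum_\omega\|r_\omega\|^2\le\frac{520}M. \tag{27}$$

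Equations (23) and (24) also show that $||x|-c_0|\le M$ except with probability $86/M$. When this holds, $\alpha<w/M$ requires $|x|<\sqrt2w/M+M$, which has probability at most $2/M$. Hence $\mathrm{Prob}[\alpha<w/M]\le88/M$.

By Appendix A, using actual beam splitters changes $\bar F$ and every probability by $o(1)$ as $w\to\infty$. It multiplies the count bound (20) by $1+o(1)$. This proves Eq. (9).

Finally, choose $M=\lceil701/\theta^2\rceil$ and $w=M\alpha_0$. By Markov's inequality, the fidelity is below $1-\theta$ with probability at most $600/M\theta$, and $n>5M^{11/2}\alpha_0$ with probability at most $1/M$. Together with the last inequality of Eq. (9), the total failure probability is at most $\theta$. This proves Eq. (3), with $C_\theta=5M^{11/2}$. For $\theta<1/2$, Eq. (2) shows that no scheme can make do with $n=o(\alpha_0)$.

## IV. Quantum interference in the click record

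The following estimates explain the design and are not part of the proof. Two peaks at $\pm x$, each of variance $1/I$, form a cat of size $x^2I/4$ up to squeezing. A window adds $g^2x^2V$ to this size, while it removes about $m=g^2x^2/2$ photons from the signal. A vacuum ancilla has $V=1/2$, which gives the linear law of Refs. [5,13]. A squeezed ancilla multiplies the yield by $2V$ at the cost of $O(V)$ further counts. Taking $V\sim m$, as in Eq. (19), makes the yield quadratic.

A single window does not turn this yield into two clean peaks. For a single-mode ancilla, the squeezed quadrature contributes about $m/2V$ to the count variance, and the stretched quadrature about $V^2/2$. The second term takes over at $V\sim m^{1/3}$, that is, at $\alpha^2\sim m^{4/3}$. Beyond this point the count distribution develops the interference fringes described by Schleich and Wheeler [18].

The fringes retain the full sensitivity, as in squeezed-light interferometry with photon counting [19]. However, one record is then compatible with many values of $|x|$. Separate windows remove this ambiguity. None of them reveals the sign of $x$, so the two remaining peaks stay coherent.

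The smaller count also eases the demand on the detector. If each photon is missed with probability $\nu$, the record is altered with probability at most $\nu\langle n\rangle$, and $\bar F$ falls by at most that amount. A miss probability of order $1/\alpha_0$ is therefore tolerable. A scheme with $n=\alpha^2$ requires order $1/\alpha^2$, because one missed photon reverses the heralded parity. The sensitivity of the finished cat to loss in the signal path is unchanged.

Both results are asymptotic. They do not improve the optimum at $n=2$, which is already known numerically [7,11]. The constant in Eq. (2) is exact, but those in Eq. (9) come from crude inequalities and are far too large to demonstrate an advantage at present experimental photon numbers. The scheme also needs a stored signal with $O(w^2)$ photons and ancillas with $V=O(w)$. The resource that it saves is the number of photons to be counted.

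## V. Conclusion

We have found the asymptotic limit on the size of a cat state heralded by $n$ photon counts on Gaussian light. At fixed fidelity above $1/2$ the limit is quadratic in $n$, with the exact coefficient given in Eq. (2).

We have also shown that time separation and ancillary squeezed modes, the ingredients behind the two-photon enhancement of Ref. [2], can be arranged to attain this exponent. They do so with near-unit probability, passive couplings and no feed-forward. The best coefficient achievable at near-unit probability remains open.

## Appendix A: Ancilla source and beam splitter coupling

Consider a lossless OPO with amplitude decay rate $\zeta_0$ and pump parameter $0\le\epsilon<\zeta_0$ [20]. Let it be pumped for $0\le t\le D=(\zeta_0-\epsilon)^{-1}$, and let the coupled mode be flat on that interval. Windows are assumed to be far enough apart for the OPO to empty between them, and the light emitted during this decay is included in the record.

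The intracavity quadratures $x$ and $p$ decay at rates $\zeta_0+\epsilon$ and $\zeta_0-\epsilon$ while the pump is on, and at rate $\zeta_0$ afterwards. Denote their retarded Green functions by $G_x$ and $G_p$. The output is pure and Gaussian, with no symmetrized correlation between $x$ and $p$, so its wave function is real. Its normally ordered $p$ correlation is

$$\langle:\hat p(t)\hat p(t'):\rangle=2\zeta_0\epsilon\int_0^DG_p(t,s)G_p(t',s)\,ds. \tag{A1}$$

The $x$ correlation has the same form, with $G_x$ and the opposite sign. Hence $\langle\hat X^2\rangle\le1/2$, and

$$V=\frac12+2\zeta_0\epsilon D^2\int_0^1(1-e^{-s})^2ds\ge\frac12+\frac{\zeta_0\epsilon D^2}3,$$

$$\langle\hat N\rangle\le\frac12\int\langle:\hat p(t)^2:\rangle\,dt\le\zeta_0\epsilon\int_0^D\Big(D-s+\frac1{2\zeta_0}\Big)ds\le\zeta_0\epsilon D^2.$$

This verifies Eq. (10). As $\epsilon$ varies, $V$ takes every value in $[1/2,\infty)$.

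We now compare Eq. (11) with actual beam splitters. Put $\Gamma=\sum_jg_j^2$, which is $O(1/w)$ by Eq. (20). Take the input signal variance to be $w^2(1+\Gamma)$ and the reflectances to be

$$R_j=\frac{g_j^2}{1+\sum_{k\ge j}g_k^2}. \tag{A2}$$

With $t_j=\sqrt{1-R_j}$ and $T_j=\prod_{k>j}t_k$, we have $\sqrt{R_j}/t_j=g_jT_j$ and $T_0^{-2}=1+\Gamma$. Defer all photon counting to the end, and define

$$\Psi^{(j)}=\sqrt{T_jW(T_jx)}\prod_{k\le j}\chi_k(y_k-g_kT_jx). \tag{A3}$$

Here $y_k$ is the coordinate of the coupled ancilla mode, and the other ancilla coordinates are suppressed. The state $\Psi^{(0)}$ is the actual input, and $\Psi^{(J)}$ is the state underlying Eq. (11).

Drop the index on $R_j$, $t_j$ and $y_j$, and put $v=y-\sqrt R\,x/t$. Beam splitter $j$ maps $\Psi^{(j-1)}(x)\chi(y)$ to

$$\Psi^{(j-1)}(tx+\sqrt R\,y)\,\chi(ty-\sqrt R\,x)=\Psi^{(j-1)}(x/t+\sqrt R\,v)\,\chi(tv).$$

In comparison, $\Psi^{(j)}=t^{-1/2}\Psi^{(j-1)}(x/t)\chi(v)$. The two differ by a translation of the first factor and a dilation of the second. Bounding each by its generator, their distance is at most

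$$\frac{\sqrt R}t\,\|\partial_x\Psi^{(j-1)}\|\,\|\hat X\chi\|+|\ln t|\,\big\|\tfrac12(\hat X\hat P+\hat P\hat X)\chi\big\|. \tag{A4}$$

By Wick's theorem, the square of the last norm is $\langle\hat X^2\rangle V+1/4\le V$. We also have

$$\sqrt R/t\le g,\qquad|\ln t|\le g^2/2,\qquad\|\partial_x\Psi^{(j-1)}\|\le1,\qquad g\sqrt V\le1,$$

where the last two follow from $I\le4$. Expression (A4) is therefore at most $2g$.

Adding these errors, the actual final state lies within

$$2\sum_jg_j\le2\sqrt{J\Gamma}=O\big(w^{-1/2}\log^{7/2}w\big) \tag{A5}$$

of $\Psi^{(J)}$. The mean fidelity and all record probabilities are expectation values of projectors, so they change by $o(1)$.

The mean count is bounded directly. Window $j$ contributes at most $\langle\hat N_j\rangle$ plus $R_j$ times the mean photon number of the signal. By energy conservation, the latter never exceeds $w^2(1+\Gamma)/2+\sum_k\langle\hat N_k\rangle$. Thus

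$$\langle n\rangle\le(1+\Gamma)\sum_j\big(3V_j+\tfrac12g_j^2w^2\big). \tag{A6}$$

## Appendix B: Mean sensitivity carried by records near a node

Fix a record of one window and write $e$ for $e_\omega(x)$. Define

$$Y=\dot e\,[e]_{|\dot e|/B},\qquad\text{so that}\qquad|Y|\le\dot e^2/B.$$

Since $e$ is a polynomial times a Gaussian, $Y$ is continuous and piecewise smooth, and it vanishes at infinity.

Where $|\dot e|>B|e|$, we have $Y=e\dot e$, and so $\dot Y\ge\dot e^2-|\dot e\ddot e|/B$. Where $|\dot e|<B|e|$, we have $Y=\mathrm{sgn}(e)\,\dot e|\dot e|/B$, and so $|\dot Y|\le2|\dot e\ddot e|/B$. Equality $|\dot e|=B|e|$ holds at only finitely many points, unless $e$ vanishes identically. Therefore, almost everywhere,

$$|\dot e|\,(|\dot e|-B|e|)_+\le\dot Y+\frac2B|\dot e\ddot e|. \tag{B1}$$

Multiply by $W(x)$, integrate the first term on the right by parts, and sum over records. With $\|\dot e\|=1$, $\|\ddot e\|=\sqrt3$ and the Cauchy–Schwarz inequality, we obtain

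$$\mathrm E\,\tau(x)\le\frac{2\ell}B\int|W'|\,dx+\frac{2\sqrt3}B=\frac2B\Big(\sqrt{\frac2\pi}\,\frac\ell w+\sqrt3\Big). \tag{B2}$$

For $\ell\le w$ this is less than $6/B$, as stated in Eq. (16).
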